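\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\begin{document}
\title[Partial fractions and automorphic coefficients]
{Sums and sign changes of coefficients of automorphic $L$-functions via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_\pi(n)$ be the Dirichlet coefficients of the standard $L$-function of a unitary cuspidal
automorphic representation $\pi$ of $GL_m(\mathbb{A}_{\mathbb{Q}})$, $m\ge 2$. We give a short proof
of the bound of Meher and Murty for $\sum_{n\le x}a_\pi(n)$. The sum is exactly the mean value of a
partial fraction series on the circle $|z|=x$, and it suffices to estimate the absolute value of that
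series. The theorem of Chandrasekharan and Narasimhan is not needed, and no oscillatory integral has
to be estimated. When the coefficients are real, the same series gives a short proof that they change
sign in short intervals.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{MM}, Meher and Murty studied the cancellation among the coefficients of automorphic
$L$-functions. Improving on Goldfeld and Sengupta \cite{GS}, they obtained the following bound, which
L\"u \cite{LU} had proved for representations unramified at all finite places.

\begin{thm}\label{sums}
Let $m\ge 2$, let $\pi$ be an irreducible cuspidal automorphic representation of
$GL_m(\mathbb{A}_{\mathbb{Q}})$ whose central character is unitary, and write
$L(s,\pi)=\sum_{n\ge 1}a_\pi(n)n^{-s}$. Then for $x\ge 1$ and every $\epsilon>0$,
$$
\sum_{n\le x}a_\pi(n)\ll_{\pi,\epsilon}
\begin{cases}
x^{\frac{71}{192}+\epsilon} & \mbox{if } m=2,\\
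x^{\frac{m^2-m}{m^2+1}+\epsilon} & \mbox{if } m\ge 3.
\end{cases}
$$
\end{thm}

Their proof applies the theorem of Chandrasekharan and Narasimhan \cite[Theorem 4.1]{CN} to $L(s,\pi)$
and, through \cite{LU}, to $L(s,\pi\times\tilde\pi)$. Most of the work lies in that theorem. One passes
to Riesz means of high order, expands them in a dual series, compares the kernels with Bessel
functions, and returns to the sharp sum by finite differences; see \cite{LTT} for a modern account.
The other classical route, followed by Friedlander and Iwaniec \cite{FI} under the Ramanujan
hypothesis, is to truncate Perron's formula and use stationary phase.

In this paper we prove \thmref{sums} without any of these steps. To a sequence $c(n)$ we attach the
partial fraction series
$$
R_c(z):=\sum_{n=1}^{\infty}c(n)\frac{z^2}{z^2-n^2}.
$$
Its mean value on the circle $|z|=x$ is $\sum_{n<x}c(n)$. Away from the real axis, the functional
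equation and the Mellin integral for $e^{-v}$ turn $R_c$ into an exponentially decaying series, which
we bound term by term. Near the real axis, one application of the Cauchy--Schwarz inequality is
enough. The argument also shows that $\epsilon$ may be omitted when $m\ge 3$, as one would expect from
the $\epsilon$-free form of the Chandrasekharan--Narasimhan theorem in \cite{LTT}.

Meher and Murty went on to show that if $\pi$ is self-dual with real coefficients, then $a_\pi(n)$
changes sign in $[x,x+x^r]$ for every $r>\frac{m^2-1}{m^2+1}$ and all large $x$. This is unconditional
for $m=2$, where the range is $r>3/5$, and assumes the Ramanujan conjecture in general
\cite[Theorems 1.3 and 6.1]{MM}. Both statements are contained in the next theorem, which is due to
Lau, Liu and Wu \cite{LLW}. They used a Voronoi series for smooth local means and the kernel of
Heath-Brown and Tsang. We deduce it from our formula for $R_c$ by the residue theorem.

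\begin{thm}\label{signs}
Let $\pi$ be as in \thmref{sums}, and suppose that every $a_\pi(n)$ is real. There is a constant
$c_\pi>0$ such that, for all large $x$, the sequence $a_\pi(n)$ takes both positive and negative values
for $n\in[x,x+c_\pi x^{1-1/m}]$. Hence it has $\gg x^{1/m}$ sign changes up to $x$.
\end{thm}

\begin{rmk}
{\rm Several of our ideas are borrowed. The link between functional equations and partial fractions
appears in Siegel's proof of Hamburger's theorem \cite{Si}. Recovering a counting function from its
Stieltjes transform, with positivity used near the real axis, is the method of Pleijel \cite{P}.
Replacing a quotient of gamma factors by a single gamma function is standard (see
\cite[Lemma 3.1]{LLW}), and the resulting exponential series are familiar from the work of Kaczorowski
and Perelli \cite{KP}. The use of the Cauchy--Schwarz inequality to bring in $\pi\times\tilde\pi$ comes
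from \cite{LU,GS,MM}. The damping factor in Section 4 is of the kind used by Newman \cite{N}.}
\end{rmk}

\section{Preparatory results}
We begin with the facts about automorphic $L$-functions that we take from the literature. Let us say
that $\phi(s)=\sum_{n\ge 1}c(n)n^{-s}$ has \emph{degree $d$} if
\begin{enumerate}
\item[(i)] the series converges absolutely for $\Re(s)>1$;
\item[(ii)] $(s-1)\phi(s)$ is entire and grows at most polynomially in vertical strips;
\item[(iii)] for $\Re(s)<0$ we have $\phi(s)=G(s)\sum_{n\ge 1}\overline{c(n)}\,n^{s-1}$, where
$$
G(s)=\omega Q^{-s}\prod_{j=1}^{d}
\frac{\Gamma\big((1-s+\overline{\mu}_j)/2\big)}{\Gamma\big((s+\mu_j)/2\big)},
\qquad \omega\ne 0,\quad Q>0,\quad \Re(\mu_j)>-1.
$$
\end{enumerate}
Put $a(n)=a_\pi(n)$, and let $b(n)$ be the $n^{th}$ coefficient of $L(s,\pi\times\tilde\pi)$. By the
theories of Godement--Jacquet and Rankin--Selberg, $L(s,\pi)$ is entire of degree $m$, and
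$L(s,\pi\times\tilde\pi)$ has degree $m^2$. See \cite{GJ,JPS,MW}, or the summary in
\cite[Sections 1 and 2]{ST}; the growth condition is the usual convexity bound.

We also need the local inequality
\begin{equation}\label{ineq}
|a(n)|^2\le b(n)\qquad (n\ge 1),
\end{equation}
found in \cite{GS} for $n$ prime to the conductor and in \cite{JLW} in general. We recall the reason.
Write the logarithms of the two Euler factors at $p$ as $\sum_k A_kp^{-ks}/k$ and
$\sum_k B_kp^{-ks}/k$. Then $|A_k|^2=B_k$ by definition if $p$ is unramified, and $|A_k|^2\le B_k$ for
all $p$ by a lemma of Brumley \cite[Lemma 2.2]{ST}. Since
$$
k\,a(p^k)=\sum_{j=1}^kA_j\,a(p^{k-j}),\qquad k\,b(p^k)=\sum_{j=1}^kB_j\,b(p^{k-j}),
$$
the Cauchy--Schwarz inequality and induction give \eqref{ineq} for prime powers. Multiplicativity
gives it for all $n$.

Finally, for the exponent $71/192$ we use the bound of Kim and Sarnak \cite{KS} (see \cite{BB} for
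the ramified primes):
\begin{equation}\label{ks}
a(n)\ll n^{\frac{7}{64}+\epsilon}\qquad\mbox{if } m=2.
\end{equation}

Implied constants may depend on $\pi$ (or $\phi$) and on $\epsilon$. Complex powers take their
principal values. Both theorems rest on the following formula.

\begin{prop}\label{formula}
Let $\phi(s)=\sum c(n)n^{-s}$ have degree $d$, and let $\rho$ be its residue at $s=1$. There are
constants $C\ne 0$, $\lambda>0$ and $\kappa$, with $\Re(\kappa)=\frac{d+1}{2}$, such that for
$z=xe^{i\theta}$ with $x\ge 1$ and $0<\theta\le\pi/2$,
$$
R_c(z)=-\frac{\pi i}{2}\rho z+\phi(0)
+C\sum_{n=1}^{\infty}\frac{\overline{c(n)}}{n}\,v_n^{\kappa}e^{-v_n}
+O\Big(x^{-\frac{1}{2d}}\theta^{-\frac{d+1}{2}}\Big),
$$
where $v_n=-i\lambda(nz)^{1/d}$.
\end{prop}

\begin{proof}
For $\Re(u)>0$ we have the Mellin integral
$$
\frac{u^2}{u^2+1}=\frac{1}{2\pi i}\int_{(3/2)}\frac{\pi u^s}{2\sin(\pi s/2)}\,ds.
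$$
Take $u=-iz/n$, multiply by $c(n)$ and sum over $n$. Then move the line of integration to
$\Re(s)=-\eta$, where $\eta=\frac{1}{2d}$, passing $s=1$ and $s=0$. This is allowed because the
integrand decays exponentially when $0<\theta<\pi$. We obtain
\begin{equation}\label{shift}
R_c(z)=-\frac{\pi i}{2}\rho z+\phi(0)
+\sum_{n=1}^{\infty}\frac{\overline{c(n)}}{n}\int_{(-\eta)}\frac{G(s)}{2(e^{\pi is}-1)}(nz)^s\,ds.
\end{equation}

We compare $G(s)$ with
$$
G_0(s):=\Gamma(\kappa-ds)(-i\lambda)^{ds},\qquad
\kappa=\frac{d+1}{2}-i\sum_{j=1}^d\Im(\mu_j),\qquad \lambda=2dQ^{-1/d}.
$$
For fixed $\alpha\in\mathbb{C}$ and $t\to+\infty$, Stirling's formula says that $\Gamma(\alpha\pm it)$
is a non-zero constant times $t^{\alpha-1/2}e^{-\pi t/2}(t/e)^{\pm it}(1+O(1/t))$. Let $s=-\eta+it$.
As $t\to+\infty$, it follows that each of $G(s)$ and $G_0(s)$ is a non-zero constant times
$$
t^{\kappa}\,Q^{-it}\Big(\frac{t}{2e}\Big)^{-idt}\big(1+O(1/t)\big),
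$$
while $e^{\pi is}-1=-1+O(e^{-\pi t})$. As $t\to-\infty$, both $G(s)/(e^{\pi is}-1)$ and $G_0(s)$ are
$O(|t|^{(d+1)/2}e^{-\pi|t|})$. Neither has a pole on the line. So for a suitable $C\ne 0$,
$$
\frac{G(s)}{2(e^{\pi is}-1)}=\frac{Cd}{2\pi i}\,G_0(s)+E(s),\qquad
E(s)\ll
\begin{cases}
(1+t)^{\frac{d-1}{2}} & \mbox{if } t\ge 0,\\
e^{-3|t|} & \mbox{if } t\le 0.
\end{cases}
$$
Now $|(nz)^s|=(nx)^{-\eta}e^{-\theta t}$ and $\sum|c(n)|n^{-1-\eta}<\infty$. Hence $E(s)$ contributes
$O(x^{-\eta}\theta^{-(d+1)/2})$ to \eqref{shift}. The contribution of $G_0(s)$ can be evaluated
exactly. Since $\Re(v_n)>0$, the substitution $w=\kappa-ds$ gives
$$
\frac{d}{2\pi i}\int_{(-\eta)}G_0(s)(nz)^s\,ds
=\frac{1}{2\pi i}\int_{(1+d/2)}\Gamma(w)v_n^{\kappa-w}\,dw=v_n^{\kappa}e^{-v_n}.
$$
This proves the proposition.
\end{proof}

For later use we note that
\begin{equation}\label{size}
|v_n^{\kappa}|\asymp (nx)^{\frac{d+1}{2d}},\qquad \Re(v_n)=\lambda(nx)^{1/d}\sin(\theta/d).
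\end{equation}

\begin{lem}\label{bounds}
For $x\ge 1$ and $0<\theta\le\pi/2$, we have
$$
R_a(xe^{i\theta})\ll\theta^{-\frac{m+1}{2}}\qquad\mbox{and}\qquad
R_b(xe^{i\theta})\ll x+\theta^{-\frac{m^2+1}{2}}.
$$
\end{lem}

\begin{proof}
When $\theta=\pi/2$, \eqref{size} gives $v_n^\kappa e^{-v_n}\ll 1/n$, so the series in
\propref{formula} is $O(1)$. As $b(n)\ge 0$, we get
$$
\sum_{n\le x}b(n)\le 2R_b(ix)\ll x.
$$
Also $|a(n)|\le 1+b(n)$ by \eqref{ineq}. Thus $\sum_{2^k\le n<2^{k+1}}|c(n)|/n\ll 1$, both for $c=a$ and
for $c=b$. For general $\theta$, the series in \propref{formula} is therefore
$$
\ll\theta^{-\frac{d+1}{2}}\sum_{k\ge 0}u_k^{\frac{d+1}{2}}e^{-\lambda u_k/(2d)},
\qquad u_k=\theta(2^kx)^{1/d}.
$$
The last sum is bounded uniformly in $x$ and $\theta$, because the $u_k$ form a geometric progression
with the fixed ratio $2^{1/d}$. Since $\rho=0$ for $L(s,\pi)$, the lemma follows.
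\end{proof}

\section{Proof of \thmref{sums}}
We may assume that $x-\frac12$ is a positive integer. Write $z=xe^{i\theta}$. Expansion in a geometric
series shows that the mean value of $z^2/(z^2-n^2)$ over $|\theta|\le\pi/2$ is $1$ if $n<x$ and $0$ if
$n>x$. Hence
$$
\sum_{n\le x}a(n)=\frac{1}{\pi}\int_{-\pi/2}^{\pi/2}R_a(xe^{i\theta})\,d\theta.
$$
We have $|R_a(\bar z)|=|R_{\bar a}(z)|$, and the $\overline{a(n)}$ are the coefficients of
$L(s,\tilde\pi)$. So it is enough to estimate, for every $\pi$, the integral
$$
I:=\int_0^{\pi/2}|R_a(xe^{i\theta})|\,d\theta.
$$

Suppose first that $m=2$. By \eqref{ks},
$$
|R_a(z)|\le\sum_{n=1}^{\infty}\frac{|a(n)|\,x^2}{|x^2-n^2|}\ll x^{\frac{71}{64}+\epsilon}.
$$
Together with \lemref{bounds}, this gives
$$
I\ll\int_0^{\infty}\min\big(x^{\frac{71}{64}+\epsilon},\theta^{-\frac32}\big)\,d\theta
\ll x^{\frac{71}{192}+\epsilon}.
$$

Now let $m\ge 3$. Put
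$$
\delta=x^{-\frac{2}{m^2+1}}<1,\qquad z_0=xe^{i\delta}.
$$
By \lemref{bounds}, both $R_a(z_0)$ and $R_b(z_0)$ are $O(x)$. For $0<\theta\le\delta$ we use the
identity
\begin{equation}\label{resolvent}
R_a(z)-R_a(z_0)=(z_0^2-z^2)\sum_{n=1}^{\infty}\frac{a(n)\,n}{z_0^2-n^2}\cdot\frac{n}{z^2-n^2}.
\end{equation}
For the first factor, \eqref{ineq} gives
$$
\sum_{n=1}^{\infty}\frac{|a(n)|^2n^2}{|z_0^2-n^2|^2}
\le\sum_{n=1}^{\infty}\frac{b(n)\,n^2}{|z_0^2-n^2|^2}
=-\frac{\Im R_b(z_0)}{\Im(z_0^2)}\ll\frac{1}{x\delta}.
$$
For the second, note that $|z+n|\ge n$, that $|z-n|\ge\max(|x-n|,x\sin\theta)$, and that
$|x-n|\ge\frac12$. Thus
$$
\sum_{n=1}^{\infty}\frac{n^2}{|z^2-n^2|^2}
\ll\sum_{n=1}^{\infty}\frac{1}{(x-n)^2+(x\theta)^2}\ll\frac{1}{x\theta}.
$$
Since $|z_0^2-z^2|\le 2x^2\delta$, the Cauchy--Schwarz inequality in \eqref{resolvent} yields
\begin{equation}\label{near}
R_a(xe^{i\theta})\ll x\,(\delta/\theta)^{1/2}\qquad(0<\theta\le\delta).
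\end{equation}
We use \eqref{near} for $\theta\le\delta^m$ and \lemref{bounds} for $\theta>\delta^m$. The result is
$$
I\ll x\delta^{\frac12}\int_0^{\delta^m}\theta^{-\frac12}\,d\theta
+\int_{\delta^m}^{\infty}\theta^{-\frac{m+1}{2}}\,d\theta
\ll x\delta^{\frac{m+1}{2}}+\delta^{-\frac{m^2-m}{2}}.
$$
Both terms on the right equal $x^{\frac{m^2-m}{m^2+1}}$. This proves the theorem, with no $\epsilon$
when $m\ge 3$. \qed

\section{Proof of \thmref{signs}}
Let $x$ be large, and put
$$
h=x^{1-\frac1m},\qquad X=(x/h)^{\frac{m+1}{2}}=x^{\frac{m+1}{2m}}.
$$
We first find a point near $x$ at which $R_a$ is large. Let $C,\lambda,\kappa$ be the constants of
\propref{formula} for $L(s,\pi)$. By dominated convergence we can fix $K\ge 1$, depending only on
$\pi$, such that
$$
\sum_{n\ge 2}|a(n)|\exp\Big(-\frac{\lambda K}{2m}\big(n^{1/m}-1\big)\Big)\le\frac12.
$$
Let $z_1=x+iKh$. As $x\to\infty$, we have $|z_1|\sim x$ and $\arg z_1\sim Kx^{-1/m}$. Since $a(1)=1$
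and $v_n=n^{1/m}v_1$, \propref{formula} at $z_1$ reads
$$
R_a(z_1)=Cv_1^{\kappa}e^{-v_1}
\Big(1+\sum_{n\ge 2}a(n)\,n^{\frac{\kappa}{m}-1}e^{-(n^{1/m}-1)v_1}\Big)+O(x^{1/2}).
$$
By \eqref{size}, $|v_1^\kappa|\asymp X$ and $\Re(v_1)\to\lambda K/m$. Also $|n^{\kappa/m-1}|\le 1$, so
the expression in brackets has modulus at least $1/2$ for large $x$. Therefore
\begin{equation}\label{lower}
|R_a(z_1)|\gg X.
\end{equation}

Next let $M\ge 2K$ be a constant, put $H=Mh$, and take $x$ so large that $H\le x/2$. The implied
constants below do not depend on $M$. Set
$$
g(z)=\Big(1-\frac{(z-x)^2}{H^2}\Big)^m.
$$
On the circle $z=x+He^{i\psi}$ we have $|g(z)|=|2\sin\psi|^m$ and $|\arg z|\ge H|\sin\psi|/(2x)$. By
\lemref{bounds} and the symmetry $R_a(\bar z)=\overline{R_a(z)}$, it follows that on this circle
$$
g(z)R_a(z)\ll (x/H)^{\frac{m+1}{2}}=XM^{-\frac{m+1}{2}}=:B.
$$
This includes the points $x\pm H$, where the zeros of $g$ cancel any poles of $R_a$. Inside the
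circle, $gR_a$ has at most simple poles at the integers $n$, with residues
$$
r_n=\tfrac12\,n\,a(n)g(n),\qquad\mbox{where } g(n)>0.
$$
Integrating $g(z)R_a(z)$ and $g(z)R_a(z)/(z-z_1)$ around the circle, and noting that
$|z_1-x|\le H/2$, we get
$$
\sum_{|n-x|<H}r_n\ll HB,\qquad
g(z_1)R_a(z_1)=\sum_{|n-x|<H}\frac{r_n}{z_1-n}+O(B).
$$

Suppose that the $a(n)$ with $|n-x|<H$ are all $\ge 0$ or all $\le 0$. Then the first estimate gives
$\sum|r_n|\ll HB$. Since $g(z_1)\ge 1$ and $|z_1-n|\ge h$, the second gives
$$
R_a(z_1)\ll MB=XM^{-\frac{m-1}{2}}.
$$
This contradicts \eqref{lower} if $M$ is large enough in terms of $\pi$. For such an $M$ and all large
$x$, both signs therefore occur in $|n-x|<Mx^{1-1/m}$. Applying this at the point $x+2Mx^{1-1/m}$ proves
the first assertion with $c_\pi=4M$. The second follows because $[x/2,x]$ contains $\gg x^{1/m}$
disjoint intervals of this kind. \qed

\section{Further remarks}
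We used \eqref{ineq} at the ramified primes only for brevity. It can be replaced by the older facts
that $b(n)\ge 0$ and that the local parameters of $\pi$ at $p$ have modulus at most $p^{1/2}$. To see
this, let $N$ be the conductor of $\pi$, and let $a^*$ and $b^*$ be the restrictions of $a$ and $b$ to
the integers prime to $N$. Then $a$ is the Dirichlet convolution of $a^*$ with the restriction of $a$
to the divisors of $N^\infty$, and
\begin{equation}\label{ramified}
\sum_{k\mid N^\infty}|a(k)|k^{-\sigma}<\infty\qquad(\sigma>1/2).
\end{equation}
Since $|a^*(n)|\le 1+b(n)$, we still have $\sum_{n\le x}|a(n)|\ll x$, and hence \lemref{bounds}. That is
all we needed for $m=2$ and for \thmref{signs}. Passing from $c$ to $c^*$ multiplies the Dirichlet
series by a finite sum $\sum e_kk^{-s}$, so $R_{c^*}(z)=\sum e_kR_c(z/k)$ also satisfies
\lemref{bounds} for large $x$. For $m\ge 3$, Section 3 then bounds the partial sums of $a^*$, and
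\eqref{ramified} with $\sigma=\frac{m^2-m}{m^2+1}>\frac12$ transfers the bound to $a$.

The paper \cite{MM} also contains a separate result on the signs of Hecke eigenvalues of Siegel cusp
forms of genus $2$. Their Dirichlet series contains the factor $\zeta(2s+1)^{-1}$ and is not of the
type considered in Section 2. We have not treated that result here.

\begin{thebibliography}{99}

\bibitem{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over number fields},
Ann. of Math. (2) \textbf{174} (2011), 581--605.

\bibitem{CN} K. Chandrasekharan and R. Narasimhan, \emph{Functional equations with multiple gamma
factors and the average order of arithmetical functions}, Ann. of Math. (2) \textbf{76} (1962), 93--136.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Summation formulae for coefficients of
$L$-functions}, Canad. J. Math. \textbf{57} (2005), 494--505.

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in
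Math. \textbf{260}, Springer, 1972.

\bibitem{GS} D. Goldfeld and J. Sengupta, \emph{First moments of Fourier coefficients of $GL(r)$ cusp
forms}, J. Number Theory \textbf{161} (2016), 435--443.

\bibitem{JPS} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika, \emph{Rankin--Selberg
convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{JLW} Y. Jiang, G. L\"u and Z. Wang, \emph{Exponential sums with multiplicative coefficients
without the Ramanujan conjecture}, Math. Ann. \textbf{379} (2021), 589--632.

\bibitem{KP} J. Kaczorowski and A. Perelli, \emph{On the structure of the Selberg class, VI:
non-linear twists}, Acta Arith. \textbf{116} (2005), 315--341.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg
conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{LLW} Y.-K. Lau, J. Liu and J. Wu, \emph{Local behavior of arithmetical functions with
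applications to automorphic $L$-functions}, Int. Math. Res. Not. IMRN (2017); arXiv:1602.09097.

\bibitem{LTT} D. Lowry-Duda, T. Taniguchi and F. Thorne, \emph{Uniform bounds for lattice point
counting and partial sums of zeta functions}, Math. Z. \textbf{300} (2022); arXiv:1710.02190.

\bibitem{LU} G. L\"u, \emph{On sums involving coefficients of automorphic $L$-functions},
Proc. Amer. Math. Soc. \textbf{137} (2009), 2879--2887.

\bibitem{MM} J. Meher and M. Ram Murty, \emph{Oscillations of coefficients of Dirichlet series
attached to automorphic forms}, Proc. Amer. Math. Soc. \textbf{145} (2017), 563--575; arXiv:1412.8567.

\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem{N} D. J. Newman, \emph{Simple analytic proof of the prime number theorem},
Amer. Math. Monthly \textbf{87} (1980), 693--696.

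\bibitem{P} \AA. Pleijel, \emph{On a theorem by P. Malliavin}, Israel J. Math. \textbf{1} (1963),
166--168.

\bibitem{Si} C. L. Siegel, \emph{Bemerkung zu einem Satz von Hamburger \"uber die Funktionalgleichung
der Riemannschen Zetafunktion}, Math. Ann. \textbf{86} (1922), 276--279.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis},
with an appendix by F. Brumley, Duke Math. J. \textbf{168} (2019), 1231--1268; arXiv:1804.03654.

\end{thebibliography}

\end{document}
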